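\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[equation]{Fact}
\numberwithin{equation}{section}

\newcommand{\f}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\IP}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[$K$-type formulas on split real groups]{On the $K$-type formulas for solution spaces of intertwining differential operators on split real groups}
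\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the double cover of a split real simple group. We give $K$-type formulas for the common solution space of the intertwining differential operators on a principal series with regular dominant parameter. Apart from one case in $G_2$, treated separately, this space is induced as a $K$-representation from the solution space for a subgroup of maximal rank, which need not be a Levi subgroup. For the linear group the inducing space is finite-dimensional. For genuine representations we are led to half-integral parameters, where we prove a closed multiplicity formula in every type. In types $D_{2m}$, $E_7$, $E_8$ and $G_2$ it is symmetric in the $K$-type and the infinitesimal character. As an application we extend the result of Kubo and {\O}rsted for $\widetilde{SL}(3,\R)$ at $\rho/2$ to all split simple groups.
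\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the connected double cover, with kernel $\{1,z\}$, of the split real form of a simply connected complex simple group. Fix a Cartan involution $\theta$, the maximal compact subgroup $K=G^\theta$, and a minimal parabolic subgroup $MAN$. Gothic letters denote complexified Lie algebras, and $\f g=\f k\oplus\f p$. Let $\Delta\supset\Delta^+$ be the roots of $\f a$ in $\f g$ and in $\f n$, with half sum $\rho$, Weyl group $W$, weight lattice $P$ and root lattice $Q$.

For $\sigma\in\Irr(M)$ and $\lambda\in\f a^*$, let $I_\lambda(\sigma)$ be the $(\f g,K)$-module of $K$-finite functions with
\[
f(gman)=a^{\lambda-\rho}\sigma(m)^{-1}f(g).
\]
Let $M(\lambda)$ be the Verma module of highest weight $\lambda-\rho$. Each singular vector $u\otimes 1\in M(\lambda)$ of lower weight gives an intertwining differential operator $R(u)\otimes\mathrm{id}_\sigma$ on $I_\lambda(\sigma)$, where $R$ is right differentiation. We write $\cS_\lambda(\sigma)$ for the common kernel of these operators. Our aim is to decompose $\cS_\lambda(\sigma)$ under $K$.

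Kubo and {\O}rsted \cite{KO19}, extending work of Kable \cite{Ka}, proved a Peter--Weyl type formula which turns this problem into a system of linear equations on each $K$-type. They solved the equations for $\widetilde{SL}(3,\R)$ at $\lambda=\rho$ and $\lambda=\rho/2$. At $\rho/2$ they found three non-zero solution spaces, whose $K$-types have spins $2a$, $2a+\frac12$ and $2a+1$ for $a\geq0$. The second is Torasso's representation. In \cite{KO21} they treated a one-parameter family of $\lambda$ for the same group; as explained there, the genuine case was also obtained by Tamori. We consider every $G$ and every $\lambda$ with
\begin{equation}\label{eq:dom}
\IP{\lambda}{\alpha}\notin\{0,-1,-2,\dots\}\qquad\text{for all }\alpha\in\Delta^+ .
\end{equation}
We call such $\lambda$ \emph{dominant}; they are in particular regular. The integral root system and its Weyl group are denoted by $\Delta(\lambda)$ and $W_\lambda$.

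For $\alpha\in\Delta$ choose a real $\f{sl}_2$-triple $(X_\alpha,\alpha^\vee,X_{-\alpha})$ with $\theta X_\alpha=-X_{-\alpha}$. Put $b_\alpha=X_\alpha-X_{-\alpha}$ and $m_\alpha=\exp(\pi b_\alpha)\in M$. The root $\alpha$ is \emph{metaplectic} if $m_\alpha^2=z$. These are the long roots in types $B$, $C$, $F_4$, and all roots in the other types \cite{ABPTV}. A representation is \emph{genuine} if $z$ acts by $-1$. Given $\sigma$, we call $\alpha$ \emph{special} if $\sigma$ is genuine and $\alpha$ is metaplectic. Set
\begin{equation}\label{eq:Sigma}
\Sigma=\Delta(\lambda)\cup\{\alpha\text{ special}:\IP{\lambda}{\alpha}\in\hf+\Z\}.
\end{equation}
This is a root system. Consider the following parity condition on the simple roots $\beta$ of $\Sigma\cap\Delta^+$:
\begin{equation*}
\tag{P}
\IP{\lambda}{\beta}\in\hf+\Z\ \text{ if $\beta$ is special},\qquad
\sigma(m_\beta)=(-1)^{\IP{\lambda}{\beta}-1}\ \text{ otherwise}.
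\end{equation*}
If $\Sigma$ is closed in $\Delta$, let $G'$ be generated by $MA$ and the root subgroups for $\Sigma$. Put $K'=K\cap G'$, and let $\rho'$ and $\cS'_\lambda(\sigma)$ be the analogues of $\rho$ and $\cS_\lambda(\sigma)$ for $G'$.

\begin{thm}[reduction to $G'$]\label{thm:A}
Let $\lambda$ be dominant and $\sigma\in\Irr(M)$. Then $\cS_\lambda(\sigma)\neq\{0\}$ if and only if \textup{(P)} holds. Suppose that \textup{(P)} holds and that $\Sigma$ is not the set of short roots of $G_2$. Then $\Sigma$ is closed, and as a $K$-representation
\begin{equation}\label{eq:A}
\cS_\lambda(\sigma)\simeq\Ind_{K'}^K\cS'_\lambda(\sigma)=\bigoplus_{V\in\Irr(K)}V\otimes\Hom_{K'}\bigl(V,\cS'_\lambda(\sigma)\bigr).
\end{equation}
If $\sigma$ is not genuine, then $\cS'_\lambda(\sigma)$ is the irreducible finite-dimensional representation of $G'$ with lowest weight $\rho'-\lambda$ on whose lowest weight line $M$ acts by $\sigma$.
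\end{thm}

Proposition \ref{prop:G2} gives the $K$-type formula in the excluded case. When $\Sigma$ is a Levi subsystem, \eqref{eq:A} comes from parabolic induction. In general it does not: examples are $\Sigma=3A_2$ in $E_6$ at $\lambda=\rho/3$, and $\Sigma=2A_4$ in $E_8$ at $\lambda=\rho/5$.

For genuine $\sigma$ we are left with the simple factors of $G'$, that is, with the case $\Sigma=\Delta$. Let $\lambda_0$ take the value $\frac12$ on the coroots of the metaplectic simple roots and $1$ on the other simple coroots. Thus $\lambda_0=\rho/2$ in types $A$, $D$, $E$, $G_2$. A genuine $\sigma_0\in\Irr(M)$ is \emph{pseudospherical} if $(\sigma_0,\lambda_0)$ satisfies (P). For $\nu\in P$ let $\chi_\nu$ be the character of $M$ with $\chi_\nu(m_\alpha)=(-1)^{\IP{\nu}{\alpha}}$. The genuine pairs with $\Sigma=\Delta$ that satisfy (P) are then the pairs $(\sigma_0\otimes\chi_{\lambda-\lambda_0},\lambda)$ with $\sigma_0$ pseudospherical and $\lambda\in\lambda_0+P$.

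Let $\f t$ be a Cartan subalgebra of $\f k$ and $\f h$ its centralizer in $\f g$. We write $V_x$ for the $K$-type of highest weight $x-\rho_{\f k}$, and $W_K$ for the Weyl group of $K$. A pseudospherical $\sigma_0$ extends to a distinguished $K$-type $V_{x_0}$ (Section \ref{sec:ps}). Let $\xi=x_0-\rho_{\f k}$ be its highest weight and $W_\xi$ the stabilizer of $\xi$ in $W_K$. Choose a $\theta$-stable Borel subalgebra $\f h+\f n_\theta$ which contains the positive root spaces of $\f k$ and for which $\xi$ is non-negative on the positive coroots. Let $\cP$ be the partition function of the $\f t$-weights of $\f n_\theta\cap\f p$, and $\rho_{\f p}$ their half sum. Finally, let $c\colon\f a^*\to\f h^*$ be the isomorphism, induced by an inner automorphism of $\f g$, that sends $\lambda_0$ to the weight $\mu_0$ of Table \ref{tab}.

\begin{thm}[genuine case with $\Sigma=\Delta$]\label{thm:B}
Let $G$ have rank at least two. Let $\sigma_0$ be pseudospherical, let $\lambda\in\lambda_0+P$ be dominant, and put $\sigma=\sigma_0\otimes\chi_{\lambda-\lambda_0}$. Then $\cS_\lambda(\sigma)$ is irreducible, and
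\begin{equation}\label{eq:B}
[\cS_\lambda(\sigma):V_x]=\frac1{|W_\xi|}\,\Bigl|\sum_{v\in W_\lambda}\sum_{w\in W_K}\sgn(v)\,\sgn(w)\,\cP\bigl(wx+c(v\lambda)|_{\f t}-\rho_{\f p}\bigr)\Bigr|.
\end{equation}
\end{thm}

In rank one there is no operator at such $\lambda$, and $\cS_\lambda(\sigma)=I_\lambda(\sigma)$. In certain types $c$ carries $W_\lambda$ onto $W_K$. The $K$-type and the infinitesimal character can then be exchanged.

\begin{cor}[reciprocity]\label{cor:rec}
Let $G$ be of type $D_{2m}$, $E_7$, $E_8$ or $G_2$, and let $\sigma_0$ be genuine. For all $K$-types $V_x$, $V_y$ with $x,y\in x_0+c(Q)$ we have
\[
[\cS_{c^{-1}y}(\sigma_0):V_x]=[\cS_{c^{-1}x}(\sigma_0):V_y].
\]
\end{cor}

This symmetry, with a variant that relates $E_6$ to $F_4$ and $D_{2m+1}$ to $B_{2m}$, lets us evaluate \eqref{eq:B} at $\rho/2$. We obtain the following extension of \cite[Thm.~1.6]{KO19}.

\begin{thm}\label{thm:C}
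Let $G$ have rank at least two.
\begin{enumerate}
\item Let $\sigma$ be genuine. Then $\cS_{\rho/2}(\sigma)\neq\{0\}$ if and only if $G$ is of type $A$, $D$, $E$ or $G_2$. In these types $\sigma$ is pseudospherical, $\cS_{\rho/2}(\sigma)$ is irreducible, and
\[
\cS_{\rho/2}(\sigma)\simeq\bigoplus_{\nu\in\Lambda^+}V_{x_0+\nu}.
\]
Here $\Lambda^+$ is the set of $\theta$-fixed elements of the root lattice of $(\f g,\f h)$ in the closed Weyl chamber containing $x_0$.
\item Non-genuine $\sigma$ with $\cS_{\rho/2}(\sigma)\neq\{0\}$ exist only in types $A_n$ and $B_n$ \textup{(}including $C_2=B_2$\textup{)}. There are exactly two, and for each $\cS_{\rho/2}(\sigma)$ is induced from a character of $K'$.
\end{enumerate}
\end{thm}

For $\widetilde{SL}(3,\R)$, part (1) gives the spins $2a+\frac12$ and part (2) gives the other two series. For $E_8$, part (1) gives one $K$-type for each finite-dimensional irreducible representation of $E_8$. For $E_6$, where $K=Sp(4)$, the highest weights are
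\[
(1,0,0,0)+a_1(1,1,1,1)+a_2(3,1,1,1)+a_3(2,2,0,0)+a_4(4,2,2,0),\qquad a_i\in\Z_{\geq0}.
\]

Much is known at the single parameter $\lambda_0$. The $K$-types of the small genuine representations were found by Lucas \cite{Lu} in type $A$, by Loke and Savin \cite{LS08} in type $B$, and by Tsai and Barbasch--Tsai \cite{Ts,BT} in type $D$. In types $C$ and $F_4$ they are minimal representations. Multiplicity one at $\rho/2$ is due to Loke and Savin \cite{LS12}, and a $K$-type formula for $E_8$ was conjectured in \cite[Conj.~8.14]{AHV}. Davis and Mason-Brown \cite{DM} describe the $K$-types of a large class of unipotent representations by sections of vector bundles on nilpotent orbits. What Theorem \ref{thm:C}(1) adds is the identification with the solution space and a uniform formula. Our main contributions are \eqref{eq:A} for arbitrary $\Sigma$, \eqref{eq:B} for arbitrary $\lambda$, and Corollary \ref{cor:rec}, which we have not found in the literature.

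Several of our tools are borrowed. For linear groups (P) is the parity condition of Speh and Vogan \cite{SV}. The transfer of characters behind \eqref{eq:A} is a simple relative of endoscopic lifting and of the lifting of Adams and Herb \cite{AH}. The idea of reaching small representations by continuing cohomologically induced ones appears, for instance, in \cite{GW}.

Our formulas determine all multiplicities for non-genuine $\sigma$ in every type, for all $\sigma$ in types $A$, $D$, $E$, $G_2$, and whenever $\Sigma=\Delta$ (Section \ref{sec:recipe}). For genuine $\sigma$ in types $B$, $C$, $F_4$ with $\Sigma\neq\Delta$, formula \eqref{eq:A} holds, but we make $\cS'_\lambda(\sigma)$ explicit only on the identity component of $K'$. Parameters violating \eqref{eq:dom} are not treated.

The paper is organized as follows. Section \ref{sec:exp} characterizes the solution space by its annihilator and its exponents. Theorem \ref{thm:B} and Corollary \ref{cor:rec} are proved in Section \ref{sec:prim}, Theorem \ref{thm:A} in Section \ref{sec:red}, and Theorem \ref{thm:C} in Section \ref{sec:rho}. The Appendix proves two facts on root systems needed in Section \ref{sec:red}.

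\section{Intertwining differential operators and exponents}\label{sec:exp}

The purpose of this section is to recognize $\cS_\lambda(\sigma)$ from its character on the split Cartan subgroup.

For a closed root subsystem $\Phi\subset\Delta$, let $G_\Phi$ be generated by $MA$ and the root subgroups for $\Phi$. It is the inverse image of the real points of a split reductive subgroup of maximal rank, and it lies in Harish-Chandra's class. In this section $G$ may be any $G_\Phi$, with $\Delta$ and $\Sigma$ replaced by $\Phi$ and $\Sigma\cap\Phi$. Modules are $(\f g,K)$-modules of finite length. We fix a dominant $\lambda$; then $I_\lambda(\sigma)$ has infinitesimal character $-\lambda$.

\subsection{Small modules}

Let $L(\mu)$ be the simple quotient of $M(\mu)$ and let $\cJ$ be the annihilator of $L(\lambda)$. We call a module \emph{small} if it is killed by the image of $\cJ$ under the antipode. A virtual module is small if it is a combination of small irreducible modules. We use the following standard results.

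\begin{fact}\label{fact}
(a) The maximal submodule of $M(\lambda)$ is generated by singular vectors \cite{GJ}. For $\mu\in W\lambda$, the ideal $\cJ$ kills $L(\mu)$ if and only if $\mu$ is dominant \cite[Ch.~5]{Ja}.

(b) A virtual module $Y$ of infinitesimal character $-\lambda$ is the value at $\lambda$ of a unique \emph{coherent family} $Y(\nu)$, $\nu\in\lambda+P$. This means that $Y(\nu)$ has infinitesimal character $-\nu$, and that $Y(\nu)\otimes F=\sum_\eta Y(\nu-\eta)$ for every algebraic representation $F$ with weights $\eta$. Moreover, $Y$ is small if and only if $Y(v\nu)=\sgn(v)Y(\nu)$ for all $v\in W_\lambda$ and all $\nu$. Indeed, both conditions say that every constituent of $Y$ is killed by translation to every wall. See \cite[Ch.~7]{Vo} and \cite[Ch.~VII]{KV}.
\end{fact}

\begin{lem}\label{lem:small}
The space $\cS_\lambda(\sigma)$ is the largest small submodule of $I_\lambda(\sigma)$. If $\mu\in W\lambda$ is not dominant, then $I_\mu(\tau)$ has no non-zero small submodule.
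\end{lem}

\begin{proof}
For $f\in I_\mu(\tau)$, the function $R(u)f$ depends only on $u\otimes1\in M(\mu)$. Since $\cJ$ is $\mathrm{Ad}(G)$-stable, $f$ generates a small submodule if and only if $R(\cJ)f=0$. By Fact \ref{fact}(a), $M(\mu)/\cJ M(\mu)$ is $L(\mu)$ if $\mu$ is dominant and is zero otherwise. In the first case $\cJ M(\mu)$ is generated by singular vectors. Both assertions follow.
\end{proof}

\subsection{Exponents and transfer}

For a virtual module $Y$ let $\phi_Y$ be its character multiplied by the absolute value of the Weyl denominator. For $\mu\in W\lambda$ define a virtual representation of $M$ by
\[
e_Y(\mu)=\sum_i(-1)^i\,H_i(\f n,Y)_{\rho-\mu},
\]
where the subscript denotes a generalized $\f a$-weight space. We use two results of Hecht and Schmid \cite[\S\S2--3]{HS}. First, for $m\in M$ and $a$ in the negative chamber of $A$,
\[
\phi_Y(ma)=\sum_{\mu\in W\lambda}\mathrm{tr}\,e_Y(\mu)(m)\,a^{-\mu}.
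\]
Second, for $i>0$ every weight of $H_i(\f n,Y)$ is a weight of $H_0(\f n,Y)$ plus a non-empty sum of positive roots. Hence $e_Y(\mu)=H_0(\f n,Y)_{\rho-\mu}$ if $Y$ is a module and $\mu$ is dominant. We call $(\tau,\mu)$ a \emph{dominant exponent} of $Y$ if $\mu$ is dominant and $\tau$ occurs in $e_Y(\mu)$.

Coherent continuation shifts the exponentials in a character. Thus, for regular $\nu$ and $w\in W$,
\begin{equation}\label{eq:coh}
e_{Y(\nu)}(w\nu)=e_{Y(\lambda)}(w\lambda)\otimes\chi_{w(\nu-\lambda)}.
\end{equation}

For a subgroup $G_\Psi\subset G$ and a class function $\phi$ on it, define the \emph{transfer} at strongly regular $g\in G$ by the finite sum
\[
(T\phi)(g)=\sum_{x\in G/G_\Psi,\ x^{-1}gx\in G_\Psi}\phi(x^{-1}gx).
\]
It is transitive in chains of subgroups. If $G_\Psi$ is a Levi subgroup, the induced character formula says that $T\phi_{Y'}=\phi_{\Ind Y'}$ for normalized parabolic induction.

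For any root subsystem $\Psi$ put $W^\Psi=\{w\in W:w(\Psi\cap\Delta^+)\subset\Delta^+\}$. For $g\in MA$ the cosets in $T\phi(g)$ are represented by $W^\Psi$. Therefore, if $Y'$ has infinitesimal character $-\lambda$ for $G_\Psi$ and $\phi_Y=T\phi_{Y'}$, then
\begin{equation}\label{eq:ind}
e_Y(w\mu)=w\,e_{Y'}(\mu)\qquad(w\in W^\Psi,\ \mu\in W(\Psi)\lambda).
\end{equation}
Every element of $W\lambda$ is uniquely of this form $w\mu$. In particular $e_{I_\mu(\tau)}(w\mu)=w\tau$ for all $w\in W$.

\begin{lem}\label{lem:socle}
Let $\mu\in W\lambda$ be dominant. Then $I_\mu(\tau)$ has a unique irreducible submodule $Z_\mu(\tau)$. Its coefficient in a virtual module $Y$ is the multiplicity of $\tau$ in $e_Y(\mu)$. Every small irreducible module is of this form.
\end{lem}

\begin{proof}
By Frobenius reciprocity, an irreducible $Z$ embeds in $I_\mu(\tau)$ if and only if $\tau$ occurs in $H_0(\f n,Z)_{\rho-\mu}=e_Z(\mu)$. These multiplicities are non-negative and additive, and $e_{I_\mu(\tau)}(\mu)=\tau$. So there is exactly one such $Z$, it occurs once in $I_\mu(\tau)$, and $\tau$ occurs once in $e_Z(\mu)$. The last assertion follows from Casselman's subrepresentation theorem and Lemma \ref{lem:small}.
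\end{proof}

\subsection{The parity condition}

\begin{lem}\label{lem:rank1}
Let $\alpha$ be a simple root and $s=\IP{\lambda}{\alpha}$.
\begin{enumerate}
\item[(a)] If $\alpha\notin\Sigma$, then $I_\lambda(\sigma)\simeq I_{s_\alpha\lambda}(s_\alpha\sigma)$.
\item[(b)] If $\alpha$ is special and $s\in\frac12+\Z$, there is a homomorphism $I_\lambda(\sigma)\to I_{s_\alpha\lambda}(s_\alpha\sigma)$ whose kernel $Y$ has $e_Y(w\lambda)=0$ whenever $w\alpha<0$.
\item[(c)] If $s\in\Z$ and $\cS_\lambda(\sigma)\neq\{0\}$, then $\alpha$ is not special and $\sigma(m_\alpha)=(-1)^{s-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=G_{\{\pm\alpha\}}$ and let $I^L$ be its principal series with parameter $(\sigma,\lambda)$. If $s\notin\Z$, then $I^L$ has two dominant exponents, $(\sigma,\lambda)$ and $(s_\alpha\sigma,s_\alpha\lambda)$, and each constituent has at least one. On the identity component $L^0$, the module $I^L$ is a sum of principal series of $\widetilde{SL}(2,\R)$ with weights in $n+2\Z$. Here $n\in\frac12+\Z$ if $\alpha$ is special and $n\in\Z$ otherwise. Such a summand is reducible if and only if $s+1\in\pm n+2\Z$.

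In case (a) the summands are irreducible, so every constituent of $I^L$ has both exponents. Thus $I^L$ is irreducible and isomorphic to its $s_\alpha$-conjugate, and we induce to $G$.

In case (b) the $L^0$-socle $U$ of $I^L$ is a proper $L$-submodule. It has only the first exponent. The quotient has only the second, so it embeds in the conjugate principal series. Inducing to $G$ gives a map with kernel $\Ind\, U$, to which we apply \eqref{eq:ind}.

In case (c) the vector $X_{-\alpha}^s\otimes1$ is singular. A non-zero solution $f$ is therefore a highest weight vector of an $s$-dimensional irreducible module for the right action of the $\f{sl}_2$ of $\alpha$. So $f(gm_\alpha)=(-1)^{s-1}f(g)$. For special $\alpha$ this contradicts $\sigma(m_\alpha)^2=-1$. Otherwise $\sigma(m_\alpha)$ is a scalar, because $M$ conjugates $m_\alpha$ to $m_\alpha^{\pm1}$.
\end{proof}

We call an irreducible component of $\Sigma$ \emph{free} if it has type $A_1$ and its roots are special.

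\begin{prop}\label{prop:exp}
\begin{enumerate}
\item For $w\in W^\Sigma$ we have $I_\lambda(\sigma)\simeq I_{w\lambda}(w\sigma)$.
\item If $\cS_\lambda(\sigma)\neq\{0\}$, then \textup{(P)} holds.
\item If $\cS_\lambda(\sigma)\neq\{0\}$ and $\Sigma$ has no free component, then $\cS_\lambda(\sigma)=Z_\lambda(\sigma)$. Its dominant exponents are the pairs $(w\sigma,w\lambda)$ with $w\in W^\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The elements of $W^\Sigma$ correspond to the Weyl chambers inside the positive chamber of $\Sigma$. By convexity these are joined by galleries crossing no wall of $\Sigma$. So (1) follows from Lemma \ref{lem:rank1}(a). Passing from $(\sigma,\lambda)$ to $(w\sigma,w\lambda)$ preserves dominance and (P). By Lemma \ref{lem:small} it also preserves the solution space. Each simple root of $\Sigma$ is sent to a simple root of $\Delta$ by some $w\in W^\Sigma$. So (2) follows from Lemma \ref{lem:rank1}(c).

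For (3), let $(w\sigma,w\lambda)$ be a dominant exponent of $\cS_\lambda(\sigma)$, with $w\in W$. We claim that $w\beta>0$ for each simple root $\beta$ of $\Sigma$. If $\beta$ is integral, this holds because $w\lambda$ is dominant. Otherwise $\beta$ is special, and by (1) we may assume that it is simple in $\Delta$. It has a neighbour $\beta'$ in the Dynkin diagram of $\Sigma$, and
\[
\IP{s_\beta\lambda}{{\beta'}}=\IP{\lambda}{{\beta'}}-\IP{\lambda}{\beta}\IP{\beta}{{\beta'}}.
\]
If $\beta'$ is special, then $\IP{\beta}{{\beta'}}$ is odd and the left side is an integer. If not, $\beta$ and $\beta'$ generate a system of type $B_2$ in which $\beta'$ is short. Then the value on $\beta'^\vee$ changes by an odd integer. On the other hand, $m_{\beta'}$ is central in the connected subgroup of type $B_2$, so $(s_\beta\sigma)(m_{\beta'})=\sigma(m_{\beta'})$.

In both cases (P) fails for $(s_\beta\sigma,s_\beta\lambda)$. By (2) and Lemma \ref{lem:small}, $\cS_\lambda(\sigma)$ lies in the kernel of the map in Lemma \ref{lem:rank1}(b). This proves the claim, so $w\in W^\Sigma$. By Lemma \ref{lem:socle} and (1), every constituent of $\cS_\lambda(\sigma)$ is $Z_\lambda(\sigma)$, which occurs once in $I_\lambda(\sigma)$ and has all the stated exponents.
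\end{proof}

\section{The genuine case with $\Sigma=\Delta$}\label{sec:prim}

In this section we prove Theorem \ref{thm:B}. We build a small coherent family by antisymmetrization and identify it through the pseudospherical $K$-types. The group $G$ is again simple, of rank at least two.

\subsection{Pseudospherical $K$-types}\label{sec:ps}

The $m_\alpha$ for non-metaplectic simple $\alpha$ generate a $W$-stable subgroup of $M$, so our notion of a pseudospherical $\sigma_0$ is that of \cite{ABPTV}. By \cite[Prop.~5.2]{ABPTV}, $\sigma_0$ extends to a unique $K$-type on which $\sqrt{-1}\,b_\alpha$ has eigenvalues $\pm\frac12$ for metaplectic $\alpha$ and $0$ for the other roots. These \emph{pseudospherical $K$-types} are the following (see also \cite{Le}):
\begin{itemize}
\item the spin or half-spin representations of $Spin(n)$ in types $A_{n-1}$ and $B_n$, and of either factor of $K$ in type $D_n$;
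\item $\det^{\pm1/2}$ in type $C_n$;
\item $\C^8$ for $E_6$, $\C^8$ and its dual for $E_7$, and $\C^{16}$ for $E_8$;
\item $\C^2$ for the factor $Sp(1)$ in $F_4$, and for the short root $SU(2)$ in $G_2$.
\end{itemize}
For a given $G$ they are conjugate under automorphisms, so their highest weights have equal length.

Call a weight \emph{positive} if it is positive on all positive coroots.

\begin{lem}\label{lem:ps}
Let $\mu$ be positive, and let $V$ be a pseudospherical $K$-type with $V|_M=\tau$. Then $Z_\mu(\tau)$ is the only irreducible module of infinitesimal character $-\mu$ that contains $V$, and it contains $V$ once.
\end{lem}

\begin{proof}
Such a module $Z$ exists, since $V$ occurs once in $I_\mu(\tau)$. Any such $Z$ embeds in a principal series, which must be $I_\nu(\tau)$ for some $\nu\in W\mu$. Suppose that $s=-\IP{\nu}{\alpha}>0$ for a simple $\alpha$. Since $s_\alpha\tau\simeq\tau$, we have the convergent standard intertwining operator $I_\nu(\tau)\to I_{s_\alpha\nu}(\tau)$. On $\sqrt{-1}\,b_\alpha$-weight $n$ it acts by a non-zero multiple of
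\[
\Gamma(s)\big/\bigl(\Gamma(\tfrac{s+1+n}2)\,\Gamma(\tfrac{s+1-n}2)\bigr).
\]
This is non-zero for $|n|\leq\frac12$. So the operator is injective on $V$, hence on $Z$. Repeating this step embeds $Z$ in $I_\mu(\tau)$.
\end{proof}

Genuine irreducible representations of $M$ are determined by their central characters \cite{ABPTV}. The commutator with $m_\alpha$ is the character $\chi_\alpha$ if $\alpha$ is metaplectic, and is trivial otherwise. Hence, if $Q_{\rm met}$ is the lattice spanned by the metaplectic roots,
\begin{equation}\label{eq:twist}
\sigma_0\otimes\chi_\nu\simeq\sigma_0\iff\nu\in Q_{\rm met}+2P.
\end{equation}

\subsection{The weight $\mu_0$}

Let $\f l+\f u$ be the $\theta$-stable parabolic subalgebra defined by $\xi$, and let $W_{\f l}$ be the Weyl group of $(\f l,\f h)$. For a $\f t$-stable subspace $\f s$ we write $\rho_{\f s}$ for the half sum of the weights $\beta$ of $\f s\cap\f n_\theta$, and $D_{\f s}=\prod_\beta(e^{\beta/2}-e^{-\beta/2})$. The half sum $\rho_{\f l}$ is taken in $\f h^*$. We use the letters $W$ and $P$ on $\f h^*$ as well.

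\begin{table}[ht]
\caption{The weights $\xi$ and $\mu_0$}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $K$ & $\xi$ & $[\f l,\f l]$ & $\mu_0$\\
\hline
$A_{2m-1}$ & $Spin(2m)$ & $(\hf)^m$ & $2A_{m-1}$ & $(\rho_m+\frac14;\ \rho_m-\frac14)$\\
$A_{2m}$ & $Spin(2m+1)$ & $(\hf)^m$ & $2A_{m-1}$ & $(\rho_m+\hf;\ \rho_m;\ -\frac m2)$\\
$B_n$ & $Spin(n)\times Spin(n+1)$ & $((\hf)^m;0)$ & $A_{m-1}+B_{n-m}$ & $(m,\dots,1;\ n-m-\hf,\dots,\hf)$\\
$C_n$ & $\widetilde U(n)$ & $(\hf)^n$ & $A_{n-1}$ & $(n-\hf,\dots,\hf)$\\
$D_n$ & $Spin(n)\times Spin(n)$ & $((\hf)^m;0)$ & $A_{m-1}+D_{n-m}$ & $(m-\hf,\dots,\hf;\ n-m-1,\dots,0)$\\
$E_6$ & $Sp(4)$ & $e_1$ & $A_5$ & $\rho_{\f l}+2\xi$\\
$E_7$ & $SU(8)$ & $e_1$ & $A_6$ & $\rho_{\f l}+5\xi$\\
$E_8$ & $Spin(16)$ & $e_1$ & $D_7$ & $\rho_{\f l}+8\xi$\\
$F_4$ & $Sp(1)\times Sp(3)$ & $e_1$ & $C_3$ & $\rho_{\f l}+5\xi$\\
$G_2$ & $SU(2)\times SU(2)$ & $\gamma/2$ & $A_1$ & $\rho_{\f l}+2\xi$\\
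\hline
\end{tabular}
\end{table}

In Table \ref{tab}, $m=\lfloor n/2\rfloor$ in types $B_n$ and $D_n$, $\gamma$ is the short positive compact root of $G_2$, and $\rho_m=(\frac{m-1}2,\dots,-\frac{m-1}2)$. In type $A$, a weight $(y;y')$ or $(y;y';y_0)$ restricts to $(y_i-y'_{m+1-i})_i$ on $\f t$. In every row $\mu_0-\rho_{\f l}$ is orthogonal to the roots of $\f l$, and
\begin{equation}\label{eq:mu0}
(\mu_0-\rho_{\f l})|_{\f t}=\rho_{\f u\cap\f p}-\rho_{\f u\cap\f k}-\xi .
\end{equation}
Indeed, in the order of the table the pair $(\rho_{\f u\cap\f p},\rho_{\f u\cap\f k})$ is $\xi$ times
\[
\begin{gathered}
(m+1,m-1),\quad(m+2,m),\quad(n+1,n-m-1),\quad(n+1,0),\quad(n,n-m-1),\\
(7,4),\quad(10,4),\quad(16,7),\quad(7,1),\quad(4,1).
\end{gathered}
\]

\begin{lem}\label{lem:max}
The weight $\mu_0$ is conjugate to $\lambda_0$ by an inner automorphism. On $W\mu_0\cap(\mu_0+P)$ the function $\mu\mapsto(\mu,\xi)$ attains its maximum exactly on $W_{\f l}\mu_0$.
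\end{lem}

\begin{proof}
In the classical types the entries of $\mu_0$ are a permutation of those of $\lambda_0$. Let $\mu\in W\mu_0\cap(\mu_0+P)$.

In types $B$, $C$, $D$ the weight $\mu$ is a signed permutation of $\mu_0$, and each block fills out one class of entries modulo $\Z$. The number $(\mu,\xi)$ is a positive multiple of the sum of the first block. It is largest exactly when this block is a permutation of the first block of $\mu_0$. Then $\mu\in W_{\f l}\mu_0$; in type $D$ we use the zero entry to adjust signs.

In type $A$ the number $(\mu,\xi)$ is a positive multiple of $\sum y_i-\sum y'_i$. For $A_{2m-1}$ the two blocks can only be permuted internally or exchanged, and an exchange lowers the value. For $A_{2m}$ the block $y'$ can only be permuted, and the best choice of $y_0$ is $-m/2$.

In the exceptional types let $\Psi$ be the following root system of full rank:
\begin{itemize}
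\item for $E_6$, the roots of $\f l$ together with $\pm2\xi$ (type $A_5+A_1$);
\item for $E_7$, $E_8$, $G_2$, the roots of $\f k$ (types $A_7$, $D_8$, $2A_1$);
\item for $F_4$, the roots of $\f k$ together with all short roots (type $C_4$).
\end{itemize}
Its base consists of the simple roots of $\f l$ and one more root, with fundamental weight $\xi$. The weight $\mu_0$ has value $2$ on the extra coroot and $1$ on the others. The system $\Delta(\lambda_0)$ has the same type, and $\lambda_0$ has the same values on its base. For example, in type $E$ this base consists of the roots of height two and the root of height four supported on $D_4$. Each of these subsystems is unique up to $W$, and the diagram automorphism of $A_7\subset E_7$ comes from $W$. This proves conjugacy.

Every element of $W\mu_0\cap(\mu_0+P)$ has integral root system $\Psi$. Up to $W(\Psi)$ it is therefore the image of $\mu_0$ under a length-preserving diagram automorphism of $\Psi$. This image is $\mu_0$, except that in $E_7$ it may be $\rho_{\f k}-e_8$ instead of $\mu_0=\rho_{\f k}+e_1$, which has a smaller product with $\xi$. On $W(\Psi)\mu_0$ the maximum is attained exactly on $W_{\f l}\mu_0$, because $W_{\f l}$ is the stabilizer of $\xi$.
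\end{proof}

\subsection{$K$-type formulas of the solution spaces}

Let $\mu\in\mu_0+P$. By \eqref{eq:mu0}, $-\mu-\rho(\f n_\theta)$ is the differential of a genuine character of the fundamental Cartan subgroup, which is connected. Let $\Theta(\mu)$ be the Euler characteristic of the modules cohomologically induced from this character. With the usual choice of sign, the $\Theta(\mu)$ form a coherent family and satisfy Blattner's formula
\[
[\Theta(\mu):V_x]=\sum_{w\in W_K}\sgn(w)\,\cP(wx+\mu|_{\f t}-\rho_{\f p});
\]
see \cite[Thm.~5.64 and Ch.~VII]{KV}. For $\nu\in\lambda_0+P$ put
\[
E(\nu)=\sum_{v\in W_{\lambda_0}}\sgn(v)\,\Theta(c(v\nu)).
\]
This coherent family is antisymmetric under $W_{\lambda_0}$. So $E(\lambda)$ is small for dominant $\lambda$, by Fact \ref{fact}(b).

\begin{lem}\label{lem:bottom}
Let $\nu\in W\lambda_0\cap(\lambda_0+P)$ be dominant and let $V_x$ be pseudospherical. Then $[E(\nu):V_x]=\pm|W_\xi|$ if $\nu=\lambda_0$ and $x=x_0$, and $[E(\nu):V_x]=0$ otherwise.
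\end{lem}

\begin{proof}
Consider a non-zero term $\cP(wx+\mu|_{\f t}-\rho_{\f p})$ with $\mu=c(v\nu)$. Its argument has non-negative product with $\xi$. Since $x-\rho_{\f k}$ and $\xi$ have equal length,
\[
(wx,\xi)\leq(x,\xi)\leq(x_0,\xi),
\]
with equality throughout only if $x=x_0$ and $w\in W_\xi$. By Lemma \ref{lem:max}, $(\mu,\xi)\leq(\mu_0,\xi)$. By \eqref{eq:mu0}, $(x_0+\mu_0|_{\f t}-\rho_{\f p},\xi)=0$. So all these inequalities are equalities. Thus $x=x_0$, $w\in W_\xi$, and $\mu=v'\mu_0$ with $v'\in W_{\f l}$. The roots of $\f l$ are integral for $\mu_0$, so $\nu\in W_{\lambda_0}\lambda_0$ and hence $\nu=\lambda_0$.

For the surviving terms, \eqref{eq:mu0} shows that the argument of $\cP$ is $w\rho_{\f l\cap\f k}+v'\rho_{\f l}|_{\f t}-\rho_{\f l\cap\f p}$. Only weights of $\f l\cap\f p$ can occur in its partitions. The signed sum is therefore the constant term of $D_{\f l\cap\f k}D_{\f l}/D_{\f l\cap\f p}=D_{\f l\cap\f k}^2$, which is $\pm|W_\xi|$.
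\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The virtual module $E(\lambda)$ is small and genuine. By Lemmas \ref{lem:small} and \ref{lem:socle} and Proposition \ref{prop:exp}(2), it is a combination of modules $Z_{w\lambda}(\tau)$ such that $w\lambda$ is dominant and $(\tau,w\lambda)$ is a genuine pair satisfying (P).

Take any such pair. Then $w\lambda\in\lambda_0+P$, and $\tau_0=\tau\otimes\chi_{\lambda_0-w\lambda}$ is pseudospherical. The element $w$ preserves the coset $\lambda_0+P$ and the set of positive integral roots. So $\nu=w^{-1}\lambda_0$ is a dominant element of $\lambda_0+P$. By Lemma \ref{lem:socle} and \eqref{eq:coh}, the coefficient of $Z_{w\lambda}(\tau)$ in $E(\lambda)$ equals that of $Z_{\lambda_0}(\tau_0)$ in $E(\nu)$. By Lemma \ref{lem:ps}, this is the multiplicity in $E(\nu)$ of the pseudospherical $K$-type extending $\tau_0$.

Lemma \ref{lem:bottom} now gives
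\[
E(\lambda)=\pm|W_\xi|\,Z_\lambda(\sigma).
\]
In particular $Z_\lambda(\sigma)$ is small, so $\cS_\lambda(\sigma)\neq\{0\}$. Proposition \ref{prop:exp}(3) gives $\cS_\lambda(\sigma)=Z_\lambda(\sigma)$, and Blattner's formula gives \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
In these types $\f h=\f t$, $\mu_0=x_0$, and $c(\Delta(\lambda_0))$ is the root system of $\f k$. So $c^{-1}x$ and $c^{-1}y$ are dominant elements of $\lambda_0+Q$. By \eqref{eq:twist}, twisting by $Q$ fixes $\sigma_0$. The sum in \eqref{eq:B} becomes
\[
\sum_{v,w\in W_K}\sgn(vw)\,\cP(wx+vy-\rho_{\f p}),
\]
which is symmetric in $x$ and $y$.
\end{proof}

\begin{cor}\label{cor:lowest}
In the setting of Theorem \ref{thm:B}, $[\cS_\lambda(\sigma):V_{x_0}]$ is $1$ if $\lambda$ is positive and $\lambda-\lambda_0\in Q_{\rm met}+2P$. Otherwise it is $0$.
\end{cor}

\begin{proof}
Let $\lambda^+\in W\lambda$ be positive. By Lemma \ref{lem:ps}, $V_{x_0}$ occurs if and only if $\cS_\lambda(\sigma)\simeq Z_{\lambda^+}(\sigma_0)$, and then it occurs once. By Proposition \ref{prop:exp}(3), the only dominant exponent of $\cS_\lambda(\sigma)$ is $(\sigma,\lambda)$. So the condition is $(\sigma,\lambda)=(\sigma_0,\lambda^+)$, and \eqref{eq:twist} applies.
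\end{proof}

\section{Reduction to the subgroup $G'$}\label{sec:red}

We now prove Theorem \ref{thm:A} by transferring the solution space from $G'$ to $G$. We need the following lemma, whose proof is postponed to the Appendix.

\begin{lem}\label{lem:roots}
Suppose that \textup{(P)} holds and that $\Sigma$ is not the set of short roots of $G_2$.
\begin{enumerate}
\item The system $\Sigma$ is closed.
\item Let $L\supset MA$ be a Levi subgroup of $G'$. Suppose that $L$ has a discrete series representation modulo the center, with infinitesimal character $-\mu$ for some $\mu\in W(\Sigma)\lambda$, on which $z$ acts by $\sigma(z)$. Then $L$ is a Levi subgroup of $G$.
\end{enumerate}
\end{lem}

\subsection{Transfer of the solution space}

We write $\cS^\Phi$ for the solution space of $G_\Phi$ with parameter $(\sigma,\lambda)$, and $K_\Phi=K\cap G_\Phi$.

\begin{prop}\label{prop:transfer}
Keep the hypotheses of Lemma \ref{lem:roots}. Let $\Psi$ be the union of the non-free components of $\Sigma$, and let $\Phi$ be the set of roots in the span of $\Psi$. Then $\cS^\Psi\neq\{0\}$, and $\cS^\Phi\simeq\Ind_{K_\Psi}^{K_\Phi}\cS^\Psi$ as a $K_\Phi$-representation.
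\end{prop}

\begin{proof}
On the identity component of $G_\Psi$, the principal series is a direct sum of tensor products of principal series of the simple factors, up to a central character. So $\cS^\Psi$ is the corresponding sum of tensor products of solution spaces, and (P) holds on each factor. On a factor without special roots, $\lambda$ is integral, and (P) says that the finite-dimensional representation of lowest weight $\rho'-\lambda$ embeds in the principal series. This representation is small. On the other factors Theorem \ref{thm:B} applies. Hence $\cS^\Psi\neq\{0\}$. By Proposition \ref{prop:exp}(3) it is irreducible, with the single dominant exponent $(\sigma,\lambda)$.

By the Langlands classification we may write
\[
\cS^\Psi=\sum_j n_j\,\Ind_{L_j}^{G_\Psi}\pi_j\qquad(n_j\in\Z)
\]
in the Grothendieck group. As $\lambda$ is regular, each $\pi_j$ is a discrete series representation modulo the center of a Levi subgroup $L_j\supset MA$. By Lemma \ref{lem:roots}(2), $L_j$ is also a Levi subgroup of $G_\Phi$. We can therefore define
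\[
Y=\sum_j n_j\,\Ind_{L_j}^{G_\Phi}\pi_j .
\]
The restriction of an induced module to the maximal compact subgroup is induced from $K\cap L_j$. By induction in stages, $Y$ restricts to $\Ind_{K_\Psi}^{K_\Phi}\cS^\Psi$. It remains to prove that $Y=\cS^\Phi$.

Replace each $\pi_j$ by the coherent family through it. The two sums become the coherent families $\cS^\Psi(\nu)$ and $Y(\nu)$. By transitivity of the transfer, $\phi_{Y(\nu)}=T\phi_{\cS^\Psi(\nu)}$ for all $\nu$. By (P) we have $\Delta(\lambda)\subset\Psi$, so both groups have integral Weyl group $W_\lambda$. The family $\cS^\Psi(\nu)$ is antisymmetric under $W_\lambda$, hence so is $Y(\nu)$. Thus $Y$ is small.

By \eqref{eq:ind}, the dominant exponents of $Y$ are the pairs $(w\sigma,w\lambda)$ with $w\in W(\Phi)\cap W^\Psi$, each with multiplicity one. Since $\Sigma\cap\Phi=\Psi$, Lemma \ref{lem:socle} and Proposition \ref{prop:exp}(1) for $G_\Phi$ give $Y=Z_\lambda(\sigma)$. So this module is small, and it equals $\cS^\Phi$ by Proposition \ref{prop:exp}(3).
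\end{proof}

\subsection{The short roots of $G_2$}

\begin{prop}\label{prop:G2}
Let $G$ be of type $G_2$, let $\Sigma$ be the set of short roots, and assume \textup{(P)}. Let $\alpha$ be the short simple root. For a $K$-type $V$ let $V[k]$ be the $k$-eigenspace of $\sqrt{-1}\,b_\alpha$. Then $\cS_\lambda(\sigma)$ is non-zero and irreducible, and
\[
[\cS_\lambda(\sigma):V]=-\frac{\dim\sigma}2\sum_{v\in W_\lambda}\sgn(v)\sum_{j\geq0}\dim V\bigl[\IP{v\lambda}{\alpha}+1+2j\bigr].
\]
\end{prop}

\begin{proof}
The group $L=G_{\{\pm\alpha\}}$ has two components. For $\nu\in\lambda+P$, take the lowest weight Verma module of $L^0$ with weights $\IP{\nu}{\alpha}+1+2j$, $j\geq0$, on which the split center acts by $-\nu$. Let $\pi(\nu)$ be the induced module of $L$. It has one exponent, at $s_\alpha\nu$, of dimension two. The modules $\pi(\nu)$ form a coherent family, so
\[
E=\sum_{v\in W_\lambda}\sgn(v)\,\Ind_L^G\pi(v\lambda)
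\]
is small.

By Lemma \ref{lem:socle} and Proposition \ref{prop:exp}, the constituents of $E$ are modules $Z_\mu(\tau)$ with $\mu\in W(\Sigma)\lambda$ dominant, $\tau(z)=\sigma(z)$, and $(\tau,\mu)$ satisfying (P). We claim that $(\tau,\mu)=(\sigma,\lambda)$. If $\sigma$ is not genuine, then $W(\Sigma)=W_\lambda$, so $\mu=\lambda$. Also (P) determines $\tau$, since $\Sigma^\vee$ spans a sublattice of index three. If $\sigma$ is genuine, it is the only genuine representation of $M\simeq Q_8$. Also (P) forces the positive integral root of $\mu$ to be the highest root of $\Sigma$, so again $\mu=\lambda$.

Thus $E$ is a multiple of $Z_\lambda(\sigma)$. By \eqref{eq:ind},
\[
\dim e_E(\lambda)=2\sum_{v\in W_\lambda,\ v^{-1}\alpha<0}\sgn(v)=-2 .
\]
Indeed, the sum is $-1+1-1$ in the non-genuine case and has the single term $-1$ in the genuine case. So $E=-(2/\dim\sigma)\,Z_\lambda(\sigma)$, and $Z_\lambda(\sigma)=\cS_\lambda(\sigma)$ by Proposition \ref{prop:exp}(3). The formula follows from Frobenius reciprocity for $\exp(\R b_\alpha)\subset K$.
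\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:exp}(2) and \ref{prop:G2} we may assume the hypotheses of Lemma \ref{lem:roots}. Let $\Psi\subset\Phi$ be as in Proposition \ref{prop:transfer}. Choose a generic real weight $\eta$ which is orthogonal to $\Psi$ and positive on the positive roots of the free components. For small $\varepsilon>0$, the positive system defined by $\eta+\varepsilon\rho$ contains $\Sigma\cap\Delta^+$ and makes $\Phi$ a standard Levi subsystem. By Proposition \ref{prop:exp}(1) we may therefore assume that $G_\Phi$ is a standard Levi subgroup.

Since $\Delta(\lambda)\subset\Phi$, the singular vectors of $M(\lambda)$ are those of the Verma module for $G_\Phi$. So $\cS_\lambda(\sigma)$ is parabolically induced from $\cS^\Phi$. In the same way $\cS'_\lambda(\sigma)$ is parabolically induced from $\cS^\Psi$. By Proposition \ref{prop:transfer},
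\[
\cS_\lambda(\sigma)\simeq\Ind_{K_\Psi}^K\cS^\Psi\simeq\Ind_{K'}^K\cS'_\lambda(\sigma),
\]
and this space is non-zero. If $\sigma$ is not genuine, then $\Psi=\Sigma$, and the first paragraph of the proof of Proposition \ref{prop:transfer} shows that $\cS'_\lambda(\sigma)$ is irreducible and finite-dimensional. Evaluation at the identity identifies its lowest weight line with $\sigma\otimes e^{\rho'-\lambda}$.
\end{proof}

\subsection{Recipe for the $K$-type formula}\label{sec:recipe}

Let $\lambda$ be dominant. To find $[\cS_\lambda(\sigma):V]$ one proceeds as follows.

\smallskip\noindent
\textsf{Step 1.} Compute $\Sigma$ and test (P). If (P) fails, the multiplicity is zero. If $\Sigma$ is the set of short roots of $G_2$, use Proposition \ref{prop:G2}.

\smallskip\noindent
\textsf{Step 2.} If $\sigma$ is not genuine, the multiplicity is the finite-dimensional branching number in \eqref{eq:A}.

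\smallskip\noindent
\textsf{Step 3.} If $\sigma$ is genuine, decompose $\cS'_\lambda(\sigma)$ over the simple factors of $G'$. A factor without special roots contributes a finite-dimensional representation, and a free factor contributes a full principal series. The other factors are given by \eqref{eq:B}.

\smallskip
Step 3 concerns the identity component of $K'$, and in types $A$, $D$, $E$, $G_2$ this suffices. By the Peter--Weyl type formula of \cite{KO19}, the number
\[
\sum_{\tau\in\Irr(M)}\dim\tau\cdot\dim\Hom_{K'}(V,\cS'_\lambda(\tau))
\]
is the dimension of a subspace of $V$ defined by the action of $\f k'$ alone. It can therefore be computed on the identity component. In these types $Z(M)=Z(G)$, so a genuine $V$ restricts to a multiple of a single $\tau$, and the sum has only one term.

\section{The case of infinitesimal character $\rho/2$}\label{sec:rho}

In this section we prove Theorem \ref{thm:C}. We first decide when (P) holds, and then evaluate \eqref{eq:B}.

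\subsection{Existence of solutions}\label{sec:exist}

Let $\sigma$ be non-genuine. Then $\Sigma^\vee$ consists of the coroots of even height, and $\sigma$ is a character of the coroot lattice modulo $2$. The coroots of height two are simple in $\Sigma^\vee$. Modulo $2$ they generate all elements of even height. So (P) forces $\sigma$ to be trivial on these elements, which leaves two characters.

If $G$ has type $A$ or $B$, the coroots of height two form a base of $\Sigma^\vee$. Then (P) holds for both characters. Moreover $\rho'-\rho/2$ is orthogonal to $\Sigma$, so $\cS'_{\rho/2}(\sigma)$ is one-dimensional.

In the other types $\Delta^\vee$ has a standard subsystem of type $B_3$, $D_4$ or $G_2$. Each of these contains an element of height four that is not a sum of two elements of height two. It is simple in $\Sigma^\vee$, and (P) requires $\sigma$ to take the value $-1$ on it. So (P) fails.

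Now let $\sigma$ be genuine. In types $A$, $D$, $E$, $G_2$ we have $\rho/2=\lambda_0$, and (P) holds. In types $B$, $C$, $F_4$, let $\alpha$ and $\alpha'$ be adjacent simple roots with $\alpha$ long and $\alpha'$ short. Neither $\alpha'$ nor $\alpha+\alpha'$ lies in $\Sigma$. The long root $\alpha+2\alpha'$ is integral, and is therefore simple in $\Sigma$. So (P) fails.

\subsection{$K$-type formulas of the genuine solution spaces}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Section \ref{sec:exist} and Theorems \ref{thm:A} and \ref{thm:B}, only the formula in (1) remains. Put
\[
N=\sum_{v\in W_{\lambda_0}}\sgn(v)\,e^{c(v\lambda_0)|_{\f t}},\qquad
D_{\f p}^{-1}=e^{-\rho_{\f p}}\sum_y\cP(y)e^{-y}.
\]
At $\lambda_0$, the double sum in \eqref{eq:B} is the alternating sum over $w\in W_K$ of the coefficients of $e^{-wx}$ in $N/D_{\f p}$.

\emph{Type $A_{n-1}$.} Let $m=\lfloor n/2\rfloor$, and let $D$ be the Weyl denominator of $\f{gl}(m)$. The weights of $\f n_\theta\cap\f p$ are $e_i-e_j$ for $i<j$, $e_i+e_j$ for $i\leq j$, and also $e_i$ if $n$ is odd. By Table \ref{tab}, $N=\pm D^2e^{\xi}$ for even $n$ and $N=\pm D^2\prod_i(e^{e_i/2}-e^{-e_i/2})$ for odd $n$. In both cases
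\[
N/D_{\f p}=\pm\frac{D\,e^{\rho_m-x_0}}{\prod_{i\leq j}(1-e^{-e_i-e_j})}
=\pm\sum_{a_1\geq\dots\geq a_m\geq0}\ \sum_{v\in S_m}\sgn(v)\,e^{-v(x_0+2a)},
\]
by Littlewood's identity $\prod_{i\leq j}(1-t_it_j)^{-1}=\sum_as_{2a}(t)$. Since $W_\xi=S_m$, the $K$-types are the $V_{x_0+2a}$, each occurring once. The weights $2a$ are exactly the elements of $\Lambda^+$.

\emph{Types $D$, $E$, $G_2$.} Let $G_\flat$ be the double cover of the split group whose roots are the restrictions to $\f t$ of the roots of $(\f g,\f h)$. Thus $G_\flat=G$ if $\f h=\f t$. For $D_{2m+1}$ and $E_6$ it has type $B_{2m}$ and $F_4$, respectively. We identify $\f t$ with a compact Cartan subalgebra of $G_\flat$ by the coordinates of Table \ref{tab}, and use the restricted positive system.

Let $\f g^1\supset\f h$ be the subalgebra with roots $c(\Delta(\lambda_0))$. It is $\f k$ if $\f h=\f t$. In the other two cases it is $\theta$-stable, with real form $\f{so}(2m)\oplus\f{so}(2m+1,1)$ or $\f{su}(2)\oplus\f{su}^*(6)$. The following facts are read off from Table \ref{tab}.
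\begin{enumerate}
\item[(i)] The algebra $\f g^1\cap\f k$ has the same roots as $\f k_\flat$, and $\f p\simeq(\f g^1\cap\f p)\oplus\f p_\flat$ as $\f t$-modules. For $E_6$ this is the branching $42=(1,14)+(2,14')$ under $Sp(1)\times Sp(3)$.
\item[(ii)] The finite-dimensional $\f g^1$-module of infinitesimal character $\mu_0$ restricts to the pseudospherical $K_\flat$-type $V^\flat$ of highest weight $\xi$. The stabilizers of $\xi$ in $W_K$ and in $W_{K_\flat}$ coincide.
\item[(iii)] We have $\mu_0^\flat=x_0$, and its integral root system is the root system of $\f k$. For $D_{2m+1}$ this weight is $(m,\dots,1;m-\frac12,\dots,\frac12)$, and for $E_6$ it is $(5,3,2,1)$.
\end{enumerate}
By (i), (ii) and the Weyl character formula,
\[
N/D_{\f p}=\sum_{v\in W_{K_\flat}}\sgn(v)\,e^{vx_0^\flat}\big/D_{\f p_\flat}.
\]
Only $K$-types with $x\in x_0+c_\flat(Q_\flat)$ can occur, since $\cS_{\rho/2}(\sigma)$ is irreducible and contains $V_{x_0}$. For such $x$ put $\lambda=c_\flat^{-1}x$. By (iii), $\lambda$ is dominant and $c_\flat$ carries its integral Weyl group to $W_K$. So the double sum for $G$ is the double sum \eqref{eq:B} for $G_\flat$, with the roles of the two Weyl groups exchanged:
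\[
[\cS_{\rho/2}(\sigma):V_x]=\bigl[\cS^\flat_\lambda(\sigma_0^\flat\otimes\chi_{\lambda-\lambda_0^\flat}):V^\flat\bigr].
\]

By Corollary \ref{cor:lowest} this number is $0$ or $1$. It is $1$ exactly when $x$ lies in the open chamber containing $x_0$ and $\nu=x-x_0$ lies in $c_\flat(Q^\flat_{\rm met}+2P_\flat)$. The values of $x_0$ on the simple coroots of its chamber are $\frac12$ or $1$. So the first condition says that $\nu$ lies in the closed chamber. The second condition is automatic if $\f h=\f t$. In $B_{2m}$ and $F_4$ the lattice spanned by the long roots contains $2P_\flat$, and it is the $\theta$-fixed part of the root lattice of $D_{2m+1}$ or $E_6$. Thus the two conditions together say that $\nu\in\Lambda^+$.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{lem:roots}. For a root subsystem $\Psi$ we write $\rho_\Psi$ for the half sum of $\Psi\cap\Delta^+$.

\begin{lem}\label{lem:B2}
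Let $\Pi$ be a plane meeting $\Delta$ in a system of type $B_2$. Suppose that a root subsystem $\Psi$ meets $\Pi$ in exactly the four roots of one length. If $\alpha\in\Pi$ is a root of the other length, then $\IP{\rho_\Psi}{\alpha}\in\Z$.
\end{lem}

\begin{proof}
Modulo $2$, the number $\IP{2\rho_\Psi}{\alpha}$ is the cardinality of $S=\{\delta\in\Psi:\IP{\delta}{\alpha}=1\}$. The involution equal to $1$ on $\Pi$ and $-1$ on $\Pi^\perp$ is the negative of a product of two reflections of $\Psi$. So it preserves $S$. Its fixed set $S\cap\Pi$ has two elements if $\alpha$ is long, and is empty if $\alpha$ is short. Hence $|S|$ is even.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
(1) The only non-closed root subsystem of $G_2$ is the set of short roots, so we may assume that $G$ is not of type $G_2$. Give the long roots squared length $2$. If $\sigma$ is genuine, then $\Sigma=\{\alpha:(\lambda,\alpha)\in\frac12\Z\}$, which is closed.

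Let $\sigma$ be non-genuine. By linearity in $\beta^\vee$, condition (P) gives
\[
\sigma(m_\beta)=(-1)^{\IP{\lambda-\rho_\Sigma}{\beta}}\qquad\text{for all }\beta\in\Sigma.
\]
If $\Sigma$ is not closed, there are orthogonal short roots $\beta_1,\beta_2\in\Sigma$ whose sum $\alpha$ is a root outside $\Sigma$. As $\beta_1^\vee+\beta_2^\vee=2\alpha^\vee$, we have $\sigma(m_{\beta_1}m_{\beta_2})=1$. Hence $\IP{\lambda-\rho_\Sigma}{\alpha}\in\Z$. Lemma \ref{lem:B2} then gives $\IP{\lambda}{\alpha}\in\Z$, a contradiction.

(2) Let $\Psi$ be the root system of $L$ and $\widehat\Psi$ the set of roots of $\Delta$ in its span. Then $\Psi=\Sigma\cap\widehat\Psi$, and $\mu$ defines the same system $\Sigma$ as $\lambda$. Since $L$ is split and has discrete series modulo the center, $W(\Psi)$ contains $-1$ on this span. We must show that $\widehat\Psi=\Psi$.

Use a Cayley transform in $L$ to identify $\widehat\Psi$ with the imaginary roots of $G$ for the fundamental Cartan subgroup of $L$. By the parametrization of the discrete series, $\mu-\rho_\Psi$ defines a character of the compact torus in that Cartan subgroup, compatible with $\sigma(z)$. For $\alpha\in\widehat\Psi$ the element $\exp(2\pi\sqrt{-1}\,\alpha^\vee)$ is trivial if $\alpha$ is compact, and equals $m_\alpha^2$ otherwise. Therefore
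\begin{equation}\label{eq:lattice}
\IP{\mu-\rho_\Psi}{\alpha}\in\hf\Z\ \text{ for special }\alpha,\qquad
\IP{\mu-\rho_\Psi}{\alpha}\in\Z\ \text{ otherwise}.
\end{equation}
In particular all special roots of $\widehat\Psi$ lie in $\Psi$. Suppose that $\alpha\in\widehat\Psi\setminus\Psi$. By \eqref{eq:lattice}, we reach a contradiction once we show that $\IP{\rho_\Psi}{\alpha}\in\Z$.

Let $\sigma$ be non-genuine. Then $\Psi^\vee$ is closed in $\widehat\Psi^\vee$. So it defines a semisimple subalgebra $\f s$ of maximal rank in the Lie algebra with root system $\widehat\Psi^\vee$. The orthogonal complement of $\f s$ has weights of multiplicity one, so its irreducible summands are pairwise non-isomorphic. They are self-dual because $-1\in W(\Psi)$. The Killing form is therefore non-degenerate on each summand, and each is an orthogonal $\f s$-module. The sum of the positive coroots takes even values on the weights of an irreducible orthogonal module. For $\f s$ this sum is $2\rho_\Psi$, so $\IP{\rho_\Psi}{\alpha}\in\Z$.

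Let $\sigma$ be genuine. Then $\alpha$ is a short root in type $B$, $C$ or $F_4$, and $\Psi$ contains all long roots of $\widehat\Psi$. If one of them is not orthogonal to $\alpha$, Lemma \ref{lem:B2} applies to the plane that it spans with $\alpha$. Otherwise the component of $\alpha$ in the Levi subsystem $\widehat\Psi$ has only short roots, so it is of type $A$. Its Weyl group contains $-1$, so it is $\{\pm\alpha\}$. Since $\Psi$ and $\widehat\Psi$ have the same span, this forces $\alpha\in\Psi$, which is again a contradiction.
\end{proof}

\end{document}
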